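\documentclass{amsart}
\usepackage[margin=95pt]{geometry}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}
\newcommand{\Z}{{\mathbb Z}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}

\begin{document}

\title[Perfect $2$-codes and two prime divisors]
{Perfect $2$-codes when the alphabet size has two prime divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bennett has shown, using Diophantine approximation and extensive computation, that there are at most finitely many perfect $2$-codes over alphabets of size $q=2^\alpha p^\beta$, and none with $\alpha \leq 20$. We give a short elementary proof that there are none at all, and indeed none for any $q \geq 4$ with at most two prime divisors. The main point is that the difference of the two roots of the Lloyd polynomial must divide a power of $q$.
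\end{abstract}
\maketitle

\section{Introduction}

Fix an {\it alphabet} $F$ with $q \geq 2$ symbols and let $V=F^n$ be the set of {\it words} of length $n$. The {\it Hamming distance} between two words counts the positions at which they disagree. A set $\mathcal{C} \subseteq V$, whose members are called {\it code words}, is a {\it perfect $e$-code} if each word lies within distance $e$ of exactly one code word. When $n \leq e$, a single word has this property over any alphabet. As is customary, we disregard these trivial examples, so that a perfect $2$-code will always have length $n \geq 3$.

For prime powers $q$, the possible parameters of perfect codes were determined by Tiet\"av\"ainen \cite{Tie} and by Zinoviev and Leontiev \cite{ZL}. With $e=2$, only $(q,n)=(2,5)$ and $(3,11)$ occur, realized by the binary repetition code and the ternary Golay code. For other values of $q$, Reuvers \cite{Reu}, Best \cite{Best} and Hong \cite{Hong} ruled out every $e \geq 3$. The same outcome is expected for $e=2$. Before 2026, it had been established for
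\begin{itemize}
\item $q=2^\alpha 3^\beta$ (Bassalygo, Zinoviev, Leontiev and Feldman \cite{BZLF});
\item $q=10, 15, 21, 22, 26, 30$ and $35$ (van Lint \cite{VL} and Reuvers \cite{Reu});
\item several families $q=p_1^\alpha p_2^\beta$ subject to conditions on the primes, such as $p_1=2$ and $p_2 \equiv 1 \pmod{8}$ (Reuvers \cite{Reu});
\item a further $172$ values of $q$ up to $600$ (Cazorla Garc\'ia \cite{CG}).
\end{itemize}
The work closest to ours is a recent paper of Bennett, whose main result (Theorem 2 of \cite{Ben}) reads as follows.

\begin{thm}[Bennett] \label{thm-Ben}
As $p$ ranges over the primes and $\alpha, \beta$ over the positive integers, only finitely many perfect $2$-codes have alphabet size $q=2^\alpha p^\beta$. Any such code has $\alpha>20$, $\beta \leq 2519$, $p>10^{10}$ and $p \equiv 3 \pmod{8}$.
\end{thm}

The proof in \cite{Ben} uses linear forms in logarithms, Ridout's (ineffective) theorem, a continued fraction computation over the primes below $10^{10}$, and Hensel lifting for more than $6 \times 10^7$ triples of exponents. We will prove, without any of these, that the finite set in question is empty. The prime $2$ may also be replaced by any other.

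\begin{thm} \label{thm-main}
If $q \geq 4$ has at most two distinct prime divisors, then there is no perfect $2$-code on $q$ symbols.
\end{thm}

This contains every assertion of Theorem \ref{thm-Ben}. The same ideas give a brief proof of the general finiteness theorem of \cite{Ben} (Theorem 5 there), which we state for $q \geq 4$, the cases $q=2$ and $q=3$ being classical.

\begin{thm}[Bennett] \label{thm-finite}
For each positive integer $P_0$, only finitely many perfect $2$-codes have an alphabet size $q \geq 4$ with at most one prime divisor exceeding $P_0$.
\end{thm}

The arguments of \cite{Ben} start from the fact that the roots $r_1<r_2$ of the Lloyd polynomial are composed of primes dividing $2q$. Our additional ingredient is Proposition \ref{prop-key}: their {\it difference} is composed of primes dividing $q$. With only two primes available, this forces $r_2-r_1$ to divide $r_1$, which is easily seen to be impossible.

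The model for Proposition \ref{prop-key} is a theorem of Delsarte (Corollary 2 of \cite{Del72}), by which the weights of a projective two-weight linear code over a finite field differ by a power of the characteristic; see \cite{BKS} for linear codes over rings. For a linear perfect $2$-code, $r_1$ and $r_2$ are the weights of the dual code, and Delsarte's theorem applies. We observe that the standard character-theoretic proof of Lloyd's theorem (cf.\ \cite{Del73}) yields the corresponding conclusion with no field and no linearity.

Apart from Lloyd's theorem, the proof of Theorem \ref{thm-main} in Sections \ref{Sec2} and \ref{Sec3} is self-contained. Diophantine approximation appears only in Section \ref{Sec4}, where we deduce Theorem \ref{thm-finite} from a theorem of Corvaja and Zannier.

\section{Preliminaries and a divisibility condition} \label{Sec2}

From now on, $\mathcal{C}$ is a perfect $2$-code of length $n \geq 3$ on $q \geq 4$ symbols. Its {\it Lloyd polynomial} is
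$$
L(X)=(q-1)^2\binom{n-X}{2}-(q-1)(n-X)(X-1)+\binom{X-1}{2}.
$$
Two necessary conditions are classical. First, $L(0)=1+n(q-1)+\binom{n}{2}(q-1)^2$ is the number of words within distance $2$ of a given one, so that $L(0) \mid q^n$. This is the {\it sphere packing condition}. Second, {\it Lloyd's theorem}, proved for arbitrary alphabets in \cite{Len} and \cite{Del73}, asserts that $L$ has integer roots $1 \leq r_1<r_2 \leq n$. We write
$$
d=r_2-r_1.
$$

Put $N=(q-1)(n-2)$. Comparing coefficients in $2L(X)=q^2(X-r_1)(X-r_2)$ gives
$$
q(r_1+r_2)=2N+3q \quad \mbox{and} \quad q^2r_1r_2=2L(0)=N^2+(3q-1)N+2q^2.
$$
The sphere packing condition therefore becomes
\begin{equation} \label{sphere}
r_1r_2 \mid 2q^{n-2},
\end{equation}
while the identity $d^2=(r_1+r_2)^2-4r_1r_2$ yields
\begin{equation} \label{length}
q^2(d^2-1)=4N=4(q-1)(n-2).
\end{equation}
Hence $2(r_1+r_2)=q(d^2-1)+6$, a relation due to Reuvers \cite{Reu} on which \cite{Ben} is also based. We will use it in the form
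\begin{equation} \label{roots}
4r_1=q(d^2-1)+6-2d, \qquad 4r_2=q(d^2-1)+6+2d.
\end{equation}

To these known facts we add the following.

\begin{prop} \label{prop-key}
The difference $d=r_2-r_1$ divides $q^{n-1}$.
\end{prop}

\begin{proof}
Label the symbols by $\Z/q\Z$ in any way, and put $\zeta=\exp(2\pi \sqrt{-1}/q)$. The characters of $V$ are the functions $\psi_{\bf u}({\bf x})=\zeta^{{\bf u} \cdot {\bf x}}$, for ${\bf u} \in V$. By Fourier inversion, the indicator function $\chi$ of $\mathcal{C}$ satisfies
$$
q^n \chi=\sum_{{\bf u} \in V} c_{\bf u} \psi_{\bf u}, \quad \mbox{where} \quad c_{\bf u}=\sum_{{\bf x} \in \mathcal{C}} \zeta^{-{\bf u} \cdot {\bf x}} \in \Z[\zeta].
$$
Let $g_w$ be the part of this expansion coming from those ${\bf u}$ with exactly $w$ nonzero coordinates. Thus $q^n\chi=g_0+g_1+\cdots+g_n$, the function $g_0$ is constant, and every $g_w$ takes its values in $\Z[\zeta]$.

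For a function $h$ on $V$, let $(A_ih)({\bf x})$ be the sum of $h$ over the words at distance exactly $i$ from ${\bf x}$. If ${\bf u}$ has $w$ nonzero coordinates, then
$$
\sum_{i=0}^n z^i A_i \psi_{\bf u}
=\prod_{j=1}^n \Bigl( 1+z\sum_{a=1}^{q-1} \zeta^{a u_j} \Bigr) \psi_{\bf u}
=\bigl(1+(q-1)z\bigr)^{n-w}(1-z)^w \, \psi_{\bf u}.
$$
Taking the coefficient of $z$, and also the coefficient of $z^2$ after dividing by $1-z$, we find that
$$
A_1g_w=\bigl(n(q-1)-qw\bigr)g_w \quad \mbox{and} \quad (A_0+A_1+A_2)g_w=L(w)g_w.
$$
Since $\mathcal{C}$ is perfect, $(A_0+A_1+A_2)\chi$ is the constant function $1$. The characters being linearly independent, it follows that $L(w)g_w=0$ for all $w \geq 1$, and so
$$
q^n\chi=g_0+g_{r_1}+g_{r_2}.
$$
Applying $A_1-\theta$, where $\theta=n(q-1)-qr_1$, removes the middle term. After division by $q$, we obtain
\begin{equation} \label{key}
q^{n-1}(A_1\chi-\theta\chi)=r_1 \, g_0-d \, g_{r_2}.
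\end{equation}

Now take words ${\bf x}$ and ${\bf y}$ at distances $1$ and $2$, respectively, from some code word. No other code word lies within distance $2$ of either, so
$$
\chi({\bf x})=\chi({\bf y})=0, \quad (A_1\chi)({\bf x})=1 \quad \mbox{and} \quad (A_1\chi)({\bf y})=0.
$$
Evaluating (\ref{key}) at ${\bf x}$ and at ${\bf y}$ and subtracting, we conclude that
$$
q^{n-1}=d \, \bigl( g_{r_2}({\bf y})-g_{r_2}({\bf x}) \bigr).
$$
The rational number $q^{n-1}/d$ is thus an algebraic integer, and hence an integer.
\end{proof}

We record three simple consequences of what we have so far. Similar remarks are used in \cite{Ben}.

\begin{lem} \label{lem-easy}
The following hold.
\begin{itemize}
\item[(a)] We have $q-1 \mid d^2-1$, $\; q \leq d^2$, $\; d \geq 3$ and $r_1>2d$.
\item[(b)] No divisor of $r_1r_2$ exceeding $2$ is coprime to $q$.
\item[(c)] A prime that divides two of $r_1$, $r_2$ and $d$ is equal to $2$ or $3$.
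\end{itemize}
\end{lem}

\begin{proof}
By (\ref{length}) and $n \geq 3$, the integer $d^2-1$ is a positive multiple of $q-1$, so that $4 \leq q \leq d^2$. If $d=2$, then $q=4$ and (\ref{roots}) gives $4r_1=14$, which is absurd. Hence $d \geq 3$, and (\ref{roots}) shows that $4r_1-8d \geq 4d^2-10d+2>0$. This proves (a). Part (b) is immediate from (\ref{sphere}). A prime as in (c) divides all three numbers. It then divides $q$, by Proposition \ref{prop-key}, and therefore divides $6$, by (\ref{roots}).
\end{proof}

\section{$q=p_1^\alpha p_2^\beta$ : the proof of Theorem \ref{thm-main}} \label{Sec3}

We first show, with no hypothesis on the prime divisors of $q$, that $r_1$ and $r_2$ cannot be consecutive multiples of $d$. Theorem \ref{thm-main} then follows by counting primes.

\subsection{The difference does not divide the roots}

\begin{prop} \label{prop-nondiv}
The difference $d$ does not divide $r_1$.
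\end{prop}

\begin{proof}
Suppose that $r_1=dx$ and $r_2=d(x+1)$ for an integer $x$. By Lemma \ref{lem-easy}, we have $x>2$, and $d$ has no prime divisors other than $2$ and $3$. Reducing (\ref{roots}) modulo $d$ shows that
$$
q=sd+6
$$
for an integer $s$, and $s \geq 0$ because $q \geq 4$ and $d \geq 3$. Dividing (\ref{roots}) by $d$, we have
\begin{equation} \label{quotients}
4x=qd-s-2, \qquad 4(x+1)=qd-s+2.
\end{equation}
Since $q-1$ divides $s^2(d^2-1)=(q-6)^2-s^2$, we also have
\begin{equation} \label{twentyfive}
q-1 \mid s^2-25.
\end{equation}
From $sd<q \leq d^2$ we get $s<d$, whence $s^2 \leq sd<q-1$. Thus (\ref{twentyfive}) forces $s \leq 5$. In each remaining case, we exhibit a divisor of $r_1r_2$ that contradicts Lemma \ref{lem-easy}(b).
\begin{itemize}
\item If $s=0$, then $q=6$, and (\ref{quotients}) shows that neither $x$ nor $x+1$ is a multiple of $3$. Whichever of them is odd is coprime to $q$.
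\item If $s=1,2,3$ or $4$, then $sd+5$ divides $24$, $21$, $16$ or $9$, respectively, by (\ref{twentyfive}). As $d \geq 3$, this leaves $(s,d)=(1,3)$, $(1,7)$, $(1,19)$ and $(2,8)$, and the restriction on the prime divisors of $d$ excludes $d=7$ and $d=19$. So either $q=9$ and $r_2=3 \cdot 7$, or $q=22$ and $r_1=8 \cdot 43$. The required divisor is $7$ or $43$.
\item If $s=5$, then $4(x+1)=qd-3$. Hence $d$ is odd, and so is a power of $3$. It follows that
$$
\frac{x+1}{3}=\frac{q\,(d/3)-1}{4}
$$
is an integer coprime to $q$. It is at least $5$, since $q=5d+6 \geq 21$. \qedhere
\end{itemize}
\end{proof}

\subsection{Counting primes}

Let $g=\gcd(r_1,r_2)$. Since $r_1+d=r_2$, the integers
$$
r_1/g, \quad r_2/g \quad \mbox{and} \quad d/g
$$
are pairwise coprime. The first two exceed $2$, because $r_1>2d \geq 2g$, so each has a prime divisor in common with $q$, by Lemma \ref{lem-easy}(b). The third exceeds $1$, by Proposition \ref{prop-nondiv}, so it too has a prime divisor in common with $q$, by Proposition \ref{prop-key}. Hence $q$ has at least three distinct prime divisors, and Theorem \ref{thm-main} is proved. \qed

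\section{Proof of Theorem \ref{thm-finite}} \label{Sec4}

For a finite set $S$ of primes, an {\it $S$-unit} will mean a positive rational number whose numerator and denominator (in lowest terms) have all their prime divisors in $S$. We write $H(u)$ for the larger of the numerator and denominator of $u$. The following is the rational case of Corollary 1 of \cite{CZ}, in the form given by inequality (1.3) of that paper. It depends on the Subspace theorem, so our proof of Theorem \ref{thm-finite}, like that in \cite{Ben}, is ineffective.

\begin{thm}[Corvaja and Zannier] \label{thm-CZ}
Let $S$ be a finite set of primes and let $\epsilon>0$. For all but finitely many pairs $(u,v)$ of multiplicatively independent $S$-units, the greatest common divisor of the numerators of $u-1$ and $v-1$ is less than $\max\{H(u),H(v)\}^\epsilon$.
\end{thm}

Let $S$ be the set of primes up to $\max\{P_0,3\}$, and suppose that $q$ has at most one prime divisor outside $S$. Since $q \leq d^2$, and since (\ref{length}) determines $n$ from $q$ and $d$, it suffices to bound $d$ in terms of $S$. By (\ref{sphere}) and Proposition \ref{prop-key}, every prime divisor of $r_1r_2d$ divides $2q$. Lemma \ref{lem-easy}(c) then shows that at least two of $r_1$, $r_2$ and $d$ are $S$-units. Choose two that are, and consider the corresponding two entries in each of the triples
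$$
\left( r_1, \; r_2/2, \; d^2 \right) \quad \mbox{and} \quad \left( r_1/2, \; r_2, \; d^2 \right).
$$

By (\ref{roots}), both $4(r_1-1)$ and $4(r_2-2)$ are multiples of $d-1$, while both $4(r_1-2)$ and $4(r_2-1)$ are multiples of $d+1$. So each entry of the first triple has the form $1+k(d-1)/8$, and each entry of the second has the form $1+k(d+1)/8$, with $k \in \Z$. For the chosen entries $u$ and $v$ of either triple, the numerators of $u-1$ and $v-1$ therefore have a common divisor of size at least $(d-1)/8$. Moreover, by (\ref{roots}) and Lemma \ref{lem-easy}(a), every entry $u$ satisfies $d<u \leq H(u) \leq d^4$. If $d$ is sufficiently large in terms of $S$, Theorem \ref{thm-CZ} with $\epsilon=1/5$ thus implies that, in both triples, the two chosen entries are positive rational powers of each other. We show that this cannot happen.

Suppose first that the chosen numbers are $r_i$ and $d$. Then $r_i$ and $r_i/2$ are both rational powers of $d$, and hence so is $2$. Thus $d$ and $r_i$ are powers of $2$. As $r_i>d$, it follows that $d$ divides $r_i$, and so divides $r_1$, contrary to Proposition \ref{prop-nondiv}.

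Suppose instead that they are $r_1$ and $r_2$. Then $r_2/2=r_1^\lambda$ and $r_2=(r_1/2)^\mu$ for rational numbers $\lambda$ and $\mu$, and the inequalities $2<r_1<r_2<2r_1$ give $\lambda<1<\mu$. The exponent of an odd prime in $r_2$ is both $\lambda$ times and $\mu$ times its exponent in $r_1$, so both exponents vanish. Hence $r_1$ and $r_2$ are powers of $2$, contradicting $r_1<r_2<2r_1$.

Therefore $d$ is bounded in terms of $S$, and Theorem \ref{thm-finite} follows. \qed

\end{document}
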